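# Bell nonlocality in charmonium decays: spin 3/2 baryons and all scattering angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell inequality violation in the decays of vector charmonium into baryons is known for spin 1/2 pairs, in a range of scattering angles around $\Theta=\pi/2$. We extend it in both spin and angle. For baryons of any half-integer spin emitted at $\Theta=\pi/2$, we prove that the spin state violates the CHSH inequality $\mathcal I_2\le2$ if and only if it is entangled. The 2026 BESIII helicity amplitudes give

$$\psi(3686)\to\Omega^-+\bar\Omega^+:\qquad \mathcal I_2=2.483\pm0.025\qquad(19\sigma).$$

For the central values of the amplitudes, this decay violates the inequality at every angle. So does $\chi_c^1\to\phi+\phi$, whatever the polarization of the $\chi^1_c$. The ten decays of $J/\psi$ and $\psi(3686)$ into $\Lambda$, $\Sigma$ and $\Xi$ pairs violate it at every angle $0<\Theta<\pi$ after local filtering. In general the filter is necessary: near the beam axis, polarized spin 1/2 pairs admit a local model for all generalized measurements. These are entangled two-qubit states of rank two, so Gisin's theorem does not extend to that rank.

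## 1 Introduction

Correlations that violate a Bell inequality [1,2] cannot be produced by local hidden variables. Charmonium decays were proposed long ago as a source of such correlations [3].

Fabbrichesi, Floreanini, Gabrielli and Marzola [4] reconstructed the final spin states of these decays from the BESIII helicity amplitudes. They found a violation in several channels with spin 1/2 baryons or $\phi$ mesons, quoted at $\Theta=\pi/2$ when the parent has spin 1. The decays of the $\chi_c^J$ into spin 1/2 baryons were later studied in [5]. Two limitations remain.

The first concerns spin. For $\psi(3686)\to\Omega^-\bar\Omega^+$, Ref. [4] found entanglement but had no suitable Bell estimator, and the review [6] reports no violation either. BESIII has since remeasured the amplitudes [7]. Zhang, Hong and Song [8] used them to bound the Schmidt number through the negativity, which does not decide whether the state is nonlocal.

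The second concerns the angle. Wu, Qian, Wang and Zhou [9], and more recently Zhang, Li, Zhou and Wang [10], showed that the spin 1/2 pairs violate the CHSH inequality only in a central window. The pairs remain entangled outside it, and these analyses leave open whether they are nonlocal there.

We treat both problems in Section 3, with explicit observables. Section 4 shows that the filters used for spin 1/2 cannot be replaced by a better Bell inequality.

That last result is also of interest outside particle physics. Every entangled pure state violates a Bell inequality [11], and every entangled state of rank two is steerable [12]. The classic local models [13,14] concern states of higher rank. To our knowledge, no local model was previously known for an entangled state of rank two.

## 2 Methods

### 2.1 The density matrix

We group the helicity amplitudes $w_{\lambda_1\lambda_2}$ of a spin 1 parent into the vectors

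$$V_\lambda=\sum_{\lambda_1-\lambda_2=\lambda}w_{\lambda_1\lambda_2}|\lambda_1,\lambda_2\rangle,\qquad\lambda=0,\pm1 .$$

Unpolarized beams produce the $J/\psi$ or $\psi(3686)$ with spin projection $k=\pm1$ along the beam. The final state is then the incoherent sum of the two vectors $\sum_\lambda d^1_{k\lambda}(\Theta)V_\lambda$ [4,15]. Taking their sum and difference, with $c=\cos\Theta$ and $s=\sin\Theta$, gives

$$\rho\propto|\Psi_1\rangle\langle\Psi_1|+|\Psi_2\rangle\langle\Psi_2|,\qquad\Psi_1=V_++V_-,\qquad\Psi_2=c\,(V_+-V_-)-\sqrt2\,s\,V_0 .\tag{2.1}$$

The local unitary $e^{i\pi\lambda_1}\otimes e^{-i\pi\lambda_2}$ exchanges $\Theta$ with $\pi-\Theta$, so we take $0\le\Theta\le\pi/2$.

### 2.2 Tools to test the Bell inequality

For observables with outcomes $\pm1$, in any dimension, local models obey the CHSH inequality [2]

$$\mathcal I_2=\langle A_1B_1\rangle+\langle A_1B_2\rangle+\langle A_2B_1\rangle-\langle A_2B_2\rangle\le2 .\tag{2.2}$$

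We use a standard construction [11,16]. Let $Z_A,X_A$ be such observables for Alice and $Z_B,X_B$ for Bob, with $Z_BX_B=-X_BZ_B$. Set $A_1=Z_A$, $A_2=X_A$ and $B_{1,2}=Z_B\cos\gamma\pm X_B\sin\gamma$. The last two square to one, and the best $\gamma$ gives

$$\mathcal I_2=2\sqrt{\zeta^2+\kappa^2},\qquad\zeta=\langle Z_A\otimes Z_B\rangle,\qquad\kappa=\langle X_A\otimes X_B\rangle .\tag{2.3}$$

A local filter is a two-outcome measurement made on each particle before the settings are chosen. If the pairs that pass both filters violate Eq. (2.2), the sequence of measurements has no local description. This is the hidden nonlocality of Popescu and Gisin [17].

We add statistical and systematic errors in quadrature and propagate them linearly, as independent unless stated otherwise. As in [4], the significance is the excess over the local bound divided by its uncertainty.

## 3 Charmonium spin 1 states

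### 3.1 Baryons of any spin at $\Theta=\pi/2$

*In a parity-conserving decay into two particles of half-integer spin, the state (2.1) at $\Theta=\pi/2$ violates the CHSH inequality if and only if it is entangled.*

To prove this, split each spin space into doublets $\{|\lambda\rangle,|-\lambda\rangle\}$ with $\lambda>0$, each with its own Pauli matrices. Call the doublet $\lambda=1/2$ inner and the others outer.

Parity gives $w_{-\lambda_1,-\lambda_2}=\eta\,w_{\lambda_1\lambda_2}$, with a fixed sign $\eta$. At $c=0$, both $\Psi_1$ and $\Psi_2$ are therefore eigenvectors of $\sigma_x\otimes\sigma_x$ with eigenvalue $\eta$. The choice $Z_A=\sigma_x$, $Z_B=\eta\sigma_x$ on all doublets gives $\zeta=1$.

On the outer doublets take $X_A=X_B=\sigma_z$. On the inner ones take

$$X_A=\frac{\sigma_z+\sigma_y}{\sqrt2},\qquad X_B=\frac{\sigma_z+\eta\,\sigma_y}{\sqrt2}.$$

Then $X_B$ anticommutes with $Z_B$, and $\kappa$ is a sum over pairs of doublets.

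- If at least one doublet is outer, $|\lambda_1-\lambda_2|\le1$ forces the two helicities to have the same sign. Hence $\sigma_z\otimes\sigma_z=1$, and the terms containing one $\sigma_y$ average to zero.
- If both are inner, the components of $\Psi_1$ and $\Psi_2$ are eigenvectors of $\sigma_z\otimes\sigma_z$, so the terms with one $\sigma_y$ vanish again. The other two terms cancel, because $\sigma_x\otimes\sigma_x=\eta$ implies $\eta\,\sigma_y\otimes\sigma_y=-\sigma_z\otimes\sigma_z$.

Let $W_k$ be the probability that exactly $k$ of the two particles have $|\lambda|>1/2$. We have found

$$\mathcal I_2=2\sqrt{1+\big(W_2+W_1/\sqrt2\big)^2},\tag{3.1}$$

which exceeds 2 unless $W_1=W_2=0$.

In the remaining case $\rho$ is a mixture of two Bell states, and $X_A=X_B=\sigma_z$ makes $\kappa$ the difference of their weights. This vanishes only for the equal mixture, which is separable. Since separable states obey Eq. (2.2), the proof is complete.

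No phase enters Eq. (3.1): one nonzero amplitude with a helicity $\pm3/2$ is enough. The result applies, for example, to $\psi(3686)\to\Xi(1530)^0\,\bar\Xi(1530)^0$ [18]. It also applies to both solutions of the earlier $\Omega^-\bar\Omega^+$ fit [19] used in [4].

### 3.2 $\boxed{\psi(3686)\to\Omega^-+\bar\Omega^+}$

Observables adapted to this decay give a larger violation and work at all angles.

In the convention used by BESIII [8,15], $w_{\lambda_1\lambda_2}=w_{-\lambda_1,-\lambda_2}=w_{\lambda_2\lambda_1}$. The independent amplitudes are

$$w_{\frac12,-\frac12}=1,\qquad w_{\frac12\frac12}=h_1e^{i\phi_1},\qquad w_{\frac32\frac12}=h_3e^{i\phi_3},\qquad w_{\frac32\frac32}=h_4e^{i\phi_4}.$$

The fit based on $2.7\times10^9$ $\psi(3686)$ events [7], as tabulated in [8], yields

$$\begin{aligned}h_1&=0.65\pm0.05\pm0.03,&\phi_1&=0.86\pm0.11\pm0.05,\\h_3&=0.49\pm0.05\pm0.02,&\phi_3&=2.18\pm0.07\pm0.04,\\h_4&=0.66\pm0.03\pm0.01,&\phi_4&=3.27\pm0.11\pm0.05.\end{aligned}\tag{3.2}$$

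We write $\chi=\phi_4-2\phi_3$ and $\delta=\chi-\phi_1$.

**The state.** Regard each spin 3/2 as two qubits, labelled by $\mathsf e,\mathsf o$ and by $1,2$:

$$|\mathsf e,1\rangle=e^{i\phi_3}|{-\tfrac32}\rangle,\qquad|\mathsf o,1\rangle=e^{i\phi_3}|\tfrac32\rangle,\qquad|\mathsf e,2\rangle=|\tfrac12\rangle,\qquad|\mathsf o,2\rangle=|{-\tfrac12}\rangle .$$

Let a $2\times2$ matrix $M$ stand for the vector $\sum M_{jk}|j,k\rangle$ of Alice's and Bob's second qubits. Then

$$V_++V_-=P\,(|\mathsf{eo}\rangle+|\mathsf{oe}\rangle),\qquad V_+-V_-=\tilde P\,(|\mathsf{eo}\rangle-|\mathsf{oe}\rangle),\qquad\sqrt2\,V_0=D\,(|\mathsf{ee}\rangle+|\mathsf{oo}\rangle),$$

where

$$P=\begin{pmatrix}0&h_3\\h_3&1\end{pmatrix},\qquad\tilde P=\begin{pmatrix}0&-h_3\\-h_3&1\end{pmatrix},\qquad D=\sqrt2\begin{pmatrix}h_4e^{i\chi}&0\\0&h_1e^{i\phi_1}\end{pmatrix}.$$

Now pass to the basis $|\pm\rangle=(|\mathsf e\rangle\mp i|\mathsf o\rangle)/\sqrt2$ and reverse the sign of Alice's $|-\rangle$. Up to overall phases,

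$$\Psi_1=P|{++}\rangle+P|{--}\rangle,\qquad\Psi_2=Q_+|{+-}\rangle+Q_-|{-+}\rangle,\qquad Q_\pm=c\tilde P\mp isD .\tag{3.3}$$

The squared norms add up to $2N$, with

$$N=n_1(1+c^2)+n_0s^2,\qquad n_1=1+2h_3^2,\qquad n_0=2(h_1^2+h_4^2).$$

**The observables.** Let $U$ be unitary, and let $H$ and $E_\pm$ be Hermitian and unitary. Define

$$\begin{aligned}Z_A&=|+\rangle\langle-|\otimes U+\text{h.c.},&X_A&=|+\rangle\langle+|\otimes E_+-|-\rangle\langle-|\otimes E_-,\\Z_B&=e^{i\beta}|+\rangle\langle-|\otimes\mathbb 1+\text{h.c.},&X_B&=\big(|+\rangle\langle+|-|-\rangle\langle-|\big)\otimes H^T .\end{aligned}$$

All four square to one, and Bob's two anticommute. We use $\langle M|A\otimes B|M'\rangle=\mathrm{Tr}(M^\dagger AM'B^T)$ and optimize over $\beta$ and the overall phase of $U$. This gives

$$N\zeta=|\mathrm{Tr}\,UP^2|+|\mathrm{Tr}\,UQ_-Q_+^\dagger|,\qquad2N\kappa=\sum_\pm\mathrm{Tr}\,E_\pm Y_\pm,\qquad Y_\pm=PHP-Q_\pm HQ_\pm^\dagger .\tag{3.4}$$

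The best $E_\pm$ turn the traces in $\kappa$ into the trace norms of $Y_\pm$.

**Central production.** At $\Theta=\pi/2$, the choice $U=\mathbb 1$ gives $\zeta=1$. Take $H$ off-diagonal, with $H_{12}=e^{i\theta}$. Then $Y_+=Y_-$, with entries

$$Y_{11}=0,\qquad Y_{12}=h_3^2e^{-i\theta}-2h_1h_4e^{i(\theta+\delta)},\qquad Y_{22}=2h_3\cos\theta .$$

The squared trace norm is $Y_{22}^2+4|Y_{12}|^2$. Maximizing it over $\theta$ yields

$$\kappa=\frac{\sqrt{16h_1^2h_4^2+4h_3^4+2h_3^2\big(1+|1-8h_1h_4e^{i\delta}|\big)}}{1+2(h_1^2+h_3^2+h_4^2)} .\tag{3.5}$$

With the values (3.2) we find $\kappa=0.736$ and

$$\boxed{\mathcal I_2=2.483\pm0.025}\,.\tag{3.6}$$

The Bell inequality is violated with a significance of $19\sigma$.

This conclusion does not depend on correlations among the fit parameters. The derivatives of $\mathcal I_2$ with respect to $(h_1,h_3,h_4,\delta)$ are $(0.199,\,0.373,\,0.174,\,-0.031)$. Adding the six error contributions linearly, which is the worst case, gives $\pm0.050$ and a significance above $9\sigma$.

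Nor does it depend on the measured phases. The numerator of Eq. (3.5) is at least $4h_1h_4+2h_3^2$, so the central moduli alone imply $\mathcal I_2>2.42$.

**Other angles.** At $\Theta=0$, the choice $U=\mathbb 1$, $H=\sigma_x$ gives $\zeta=1$ and $Y_\pm=\mathrm{diag}(0,4h_3)$. Hence $\kappa=2h_3/n_1$.

The intermediate angles are treated in Appendix A. There we prove that, for the central values in Eq. (3.2),

$$\mathcal I_2>2.08\qquad\text{for every }\Theta .\tag{3.7}$$

No filter is involved. Table 3.1 gives the uncertainties at three angles.

| $\Theta$ | $\zeta$ | $\kappa$ | $\mathcal I_2$ | significance |
|---|---|---|---|---|
| $0$ | 1 | 0.662 | $2.399\pm0.028$ | 14 |
| $\pi/4$ | 0.755 | 0.792 | $2.188\pm0.043$ | 4.4 |
| $\pi/2$ | 1 | 0.736 | $2.483\pm0.025$ | 19 |

**Table 3.1:** Bell inequality violation in $\psi(3686)\to\Omega^-\bar\Omega^+$. Each value is attained by explicit observables and is a lower bound on the maximal violation.

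**Selecting helicity 3/2.** Projecting both baryons onto $|\lambda|=3/2$ annihilates $V_\pm$ and leaves the Bell state $|\tfrac32,\tfrac32\rangle+|{-\tfrac32},-\tfrac32\rangle$. This filter keeps a fraction $2h_4^2s^2/N$ of the pairs and gives $\mathcal I_2=2\sqrt2$ for all $0<\Theta<\pi$. It requires only $h_4\ne0$, which holds by $20\sigma$.

### 3.3 $\boxed{J/\psi,\ \psi(3686)\to\Lambda\bar\Lambda,\ \Sigma\bar\Sigma,\ \Xi\bar\Xi}$

For spin 1/2, Eq. (3.3) holds with numbers in place of matrices. In terms of the usual parameters $\alpha$ and $\Delta\Phi$ [4,15],

$$P=1,\qquad Q_\pm=c\mp isd,\qquad d=\sqrt{\frac{1-\alpha}{1+\alpha}}\,e^{i\Delta\Phi}.$$

The ten decays collected in [4] have $\mathrm{Re}\,d\neq0$, so neither $Q_+$ nor $Q_-$ vanishes. Let $Q_>$ and $Q_<$ be the larger and the smaller of their moduli.

After relabelling and rephasing the local bases,

$$\Psi_1=|01\rangle+|10\rangle,\qquad\Psi_2=Q_>|00\rangle+Q_<|11\rangle .$$

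This is the X form of [9]. Define

$$t=\frac{Q_<}{Q_>},\qquad g=Q_>Q_<=|c^2+s^2d^2|,\qquad|v_{0,1}\rangle=\frac{|0\rangle\pm\sqrt t\,|1\rangle}{\sqrt{1+t}} .$$

Up to a common factor, $\Psi_1=|v_0v_0\rangle-|v_1v_1\rangle$ and $\Psi_2=\sqrt g\,(|v_0v_0\rangle+|v_1v_1\rangle)$. Therefore

$$\rho\propto|v_0v_0\rangle\langle v_0v_0|+|v_1v_1\rangle\langle v_1v_1|+\varepsilon\big(|v_0v_0\rangle\langle v_1v_1|+\text{h.c.}\big),\tag{3.8}$$

and the state is fixed by the two numbers

$$\varepsilon=\frac{g-1}{g+1},\qquad\mu=\langle v_0|v_1\rangle=\frac{1-t}{1+t}.$$

The filter $\mathrm{diag}(\sqrt t,1)$, applied to each baryon, makes $v_0$ and $v_1$ orthogonal. It succeeds with probability $t(1+g)/(1+c^2+s^2|d|^2)$. It leaves two Bell states with weights $(1\pm\varepsilon)/2$, an instance of the Bell-diagonal normal form used by Verstraete and Wolf [20]. As at the end of Section 3.1, this gives

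$$\mathcal I_2=2\sqrt{1+\varepsilon^2}.\tag{3.9}$$

It remains to check that $g\ne1$ whenever $s\neq0$.

- Eight of the ten decays have $\alpha>0$. Then $|d|<1$ and $g\le c^2+s^2|d|^2<1$. The least precise case is $\psi(3686)\to\Xi^0\bar\Xi^0$, where $\alpha=0.665\pm0.118$ is positive by $5.6\sigma$.
- The $J/\psi$ decays into charged and neutral $\Sigma$ pairs have $\mathrm{Re}\,d^2=2.63\pm0.07$ and $2.38\pm0.05$. Then $g\ge c^2+s^2\,\mathrm{Re}\,d^2>1$.

*All ten decays therefore violate the Bell inequality after filtering, at every angle $0<\Theta<\pi$.* In each of them the sufficient condition on the parameters holds by more than $5\sigma$.

As an example, take $J/\psi\to\Lambda\bar\Lambda$, with $\alpha=0.4748$ and $\Delta\Phi=0.7521$, at $\Theta=\pi/4$. Without filters, the Horodecki criterion [16] gives a maximum $\mathcal I_2=1.917$. The filters keep 46% of the pairs and raise the value to $2.086$.

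### 3.4 $\boxed{\chi_c^1\to\phi+\phi}$

Reference [4] treats this decay at $\Theta=\pi/2$, for a transversely polarized parent. Neither restriction is needed.

Parity and Bose symmetry give $w_{\lambda\lambda}=0$ and $w_{10}=w_{0,-1}=-w_{01}=-w_{-1,0}$. After reversing Bob's helicity labels, $V_0=0$ and $V_\pm\propto|{\pm1},0\rangle+|0,\pm1\rangle$.

Any density matrix supported on these two vectors is a mixture of

$$\frac{|T,0\rangle+|0,T\rangle}{\sqrt2}\qquad\text{and}\qquad\frac{|T',0\rangle+|0,T'\rangle}{\sqrt2},$$

with weights $p\ge1/2$ and $1-p$. Here $T$ and $T'$ are orthonormal transverse polarizations.

Let $O(a)$ equal $\sigma_z\cos a+\sigma_x\sin a$ in the basis $\{|0\rangle,|T\rangle\}$, and $-1$ on $|T'\rangle$. Then

$$-\langle O(a)\otimes O(b)\rangle=p\cos(a+b)+\tfrac12(1-p)(\cos a+\cos b).$$

Choosing $A_1=-B_1=O(\pi/8)$ and $A_2=-B_2=O(-3\pi/8)$ gives

$$\mathcal I_2=2\sqrt2\,p+2(1-p)\cos\frac\pi8\ \ge\ \sqrt2+\cos\frac\pi8>2.33 .\tag{3.10}$$

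The bound holds without filters, for every polarization of the parent and every direction of the decay.

## 4 A local model near the beam axis

An inequality with more settings or outcomes might be expected to do the work of the filters in Section 3.3. The following statement, proved in Appendix B, shows that this is not always possible.

*If $0<\mu<1$ and $|\varepsilon|\le\mu/164$, the state (3.8) violates no Bell inequality, for any number of settings and any generalized measurements (POVMs).*

The linear dependence on $\mu$ is optimal. The state (3.8) has

$$\langle\sigma_x\otimes\sigma_x\rangle=\frac{1-\mu^2}{1+\varepsilon\mu^2},\qquad\langle\sigma_z\otimes\sigma_z\rangle=\frac{\mu^2+\varepsilon}{1+\varepsilon\mu^2}.$$

The sum of their squares exceeds one when $\varepsilon^2(1+\mu^2)>2\mu^2$. By Eq. (2.3), the CHSH inequality is thus violated for $|\varepsilon|\ge\sqrt2\,\mu$.

At small angles, $\mu=\Theta\,|\mathrm{Im}\,d|+O(\Theta^3)$, whereas $\varepsilon=O(\Theta^2)$. Hence every decay with $\sin\Delta\Phi\ne0$, that is, with polarized baryons, is local in a cone around the beam.

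For the central values of $J/\psi\to\Lambda\bar\Lambda$, $\mathrm{Re}\,d^2=0.024$ and $\mathrm{Im}\,d=0.408$. Since $|d|<1$, we have $Q_>+Q_<\le2$ and $0\le1-g\le s^2(1-\mathrm{Re}\,d^2)$. It follows that

$$\mu=\frac{4sc\,\mathrm{Im}\,d}{(Q_>+Q_<)^2}\ge sc\,\mathrm{Im}\,d,\qquad|\varepsilon|\le\frac{s^2(1-\mathrm{Re}\,d^2)}{2-s^2}.$$

The local cone therefore includes $0<\Theta\le5$ mrad.

Inside this cone the pairs are entangled, have rank two and are local for all POVMs. They still violate Eq. (2.2) after filtering. They thus have the genuine hidden nonlocality introduced by Hirsch, Quintino, Bowles and Brunner [14].

## 5 Loopholes and assumptions

Like those of [4], our results are properties of a spin state reconstructed within quantum mechanics. They inherit the assumptions of the fits: one-photon production, unpolarized beams, and conservation of parity and charge conjugation in the charmonium decay.

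BESIII records momenta. It does not choose measurement settings or apply our filters. Momentum distributions alone always admit a local description, which can be excluded only under further assumptions [21]. The significances above measure how firmly the fitted state is nonlocal, and do not amount to a loophole-free test of local realism.

## 6 Outlook

The decay $\psi(3686)\to\Omega^-\bar\Omega^+$ can now be added to those that violate the Bell inequality by more than $5\sigma$. All the spin 1 charmonium decays examined in [4] are nonlocal at every angle off the beam axis, provided filters are allowed.

Two quantitative questions remain. The unfiltered bound (3.7) is proved for central values, and we have not shown a $5\sigma$ violation at every intermediate angle. That calls for further optimization and the full covariance matrix.

The constant in Section 4 is not optimized either, and the resulting cone is narrow. Whether the unfiltered spin 1/2 pairs are local between this cone and the CHSH window is undecided.

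## Appendix A: $\Omega^-\bar\Omega^+$ at intermediate angles

The central values in Eq. (3.2) give $n_1=1.4802$, $n_0=1.7162$ and

$$D=\mathrm{diag}(0.4317-0.8276i,\ 0.5997+0.6966i).$$

For all $0\le\Theta\le\pi/2$ we choose

$$H=\frac15\begin{pmatrix}-3&4\\4&3\end{pmatrix},\qquad E_+=\frac17\begin{pmatrix}-2&6+3i\\6-3i&2\end{pmatrix},\qquad E_-=\mathbb 1 .$$

Then $Y_\pm=c^2Y_a+s^2Y_b\mp sc\,Y_c$, where the three Hermitian matrices have the following entries.

| | 11 | 12 | 22 |
|---|---|---|---|
| $Y_a=PHP-\tilde PH\tilde P$ | $0$ | $0.5880$ | $1.5680$ |
| $Y_b=PHP-DHD^\dagger$ | $0.6668$ | $0.7402+0.6376i$ | $0.7329$ |
| $Y_c=i(\tilde PHD^\dagger-DH\tilde P)$ | $0.6488$ | $-1.1102-0.6486i$ | $0.2898$ |

Put $\xi=\cos2\Theta$, so that $N=3.0784-0.1180\,\xi$. Equation (3.4) gives

$$N\kappa=1.5120\,c^2+1.6170\,s^2+1.7501\,sc=1.5645-0.0525\,\xi+0.875\sqrt{1-\xi^2}.$$

We square this and use $\sqrt{1-\xi^2}\ge1-\xi^2$ and $\xi^3\ge-\xi^2$:

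$$N^2\kappa^2\ge5.951-0.256\,\xi-3.593\,\xi^2 .\tag{A.1}$$

With $U=\mathbb 1$ we have $N\zeta=n_1+\omega$, where

$$\omega^2=|n_1c^2-n_0s^2+2isc\,\mathrm{Re}\,D_{22}|^2=0.3736-0.3772\,\xi+2.1945\,\xi^2 .$$

For $|\xi|\le1$, $\omega$ lies between $0.59$ and $1.72$. Thus $(\omega-0.59)(\omega-1.72)\le0$, or $\omega\ge(\omega^2+1.0148)/2.31$. Inserting this in the cross term of $(n_1+\omega)^2$ gives

$$N^2\zeta^2\ge4.344-0.861\,\xi+5.007\,\xi^2 .\tag{A.2}$$

Adding Eqs. (A.1) and (A.2),

$$N^2(\zeta^2+\kappa^2-1.04^2)\ge0.045-0.331\,\xi+1.399\,\xi^2>0.025 .$$

Rounding changes this polynomial by less than $0.005$, so Eq. (3.7) follows.

The entry for $\Theta=\pi/4$ in Table 3.1 uses the same $H$ and $E_\pm$, with the better choice

$$U=\frac1{\sqrt{22}}\begin{pmatrix}4-2i&-1-i\\1-i&4+2i\end{pmatrix}.$$

This gives $N\zeta=(6.008+4.886)/\sqrt{22}$ and $N\kappa=2.440$. The derivatives of $\mathcal I_2$ with respect to $(h_1,h_3,h_4,\phi_1,\chi)$ are $(-0.31,\,0.18,\,0.42,\,-0.16,\,-0.15)$.

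## Appendix B: Construction of the local model

The first two terms of Eq. (3.8) are classically correlated. We split the interference term into pieces, each of which can be generated by a random perturbation of that classical model.

### B.1 Notation

Fix any finite set of POVMs for each party. Primes denote Bob's quantities. For a nonzero POVM element $M_a$, let

$$p_i(a)=\langle v_i|M_a|v_i\rangle,\qquad q(a)=\langle v_1|M_a|v_0\rangle .$$

Up to a constant, the joint probabilities are

$$T_0+2\varepsilon\,\mathrm{Re}(q\otimes q'),\qquad T_0=p_0\otimes p_0'+p_1\otimes p_1' .\tag{B.1}$$

Write $[f]=\sum_af(a)$ for the sum over the outcomes of one setting, so that $[p_i]=1$ and $[q]=\mu$. Define

$$u=p_0+p_1,\qquad m=\sqrt{p_0p_1},\qquad x=\frac mu,\qquad\ell=ux^2,\qquad r=[m].$$

Then $x\le1/2$ and $\ell\le p_i$. The Cauchy–Schwarz inequality gives

$$|q|\le m,\qquad\mu\le r\le1,\qquad[\ell]\ge r^2/2\ge\mu^2/2 .\tag{B.2}$$

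Call a complex function $f$ of setting and outcome *balanced* if $[f]$ does not depend on the setting. Let $\mathcal L$ be the convex cone generated by products $F\otimes F'$ of nonnegative balanced functions. It is the cone over the local polytope, and is therefore closed.

Define the cost

$$\|K\|=\inf\{\gamma\ge0:\ \gamma T_0+\mathrm{Re}(zK)\in\mathcal L\ \text{ for all }|z|\le1\}.$$

The cost is homogeneous and subadditive, and the cost of an average is at most the supremum of the costs. By Eq. (B.1), it suffices to prove

$$\|q\otimes q'\|\le82/\mu .\tag{B.3}$$

### B.2 Two rules and an identity

Suppose $|f|\le F$ and $|f'|\le F'$, with all four functions balanced. Averaging $(F+\mathrm{Re}\,e^{i\varphi}f)\otimes(F'+\mathrm{Re}\,e^{-i\varphi}f')$ over $\varphi$ shows that

$$2F\otimes F'+\mathrm{Re}(f\otimes f')\in\mathcal L .$$

This gives two rules for balanced functions. They also hold with the parties exchanged.

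**Rule 1.** If $|f_i|\le p_i$ and $|f_i'|\le p_i'$ for $i=0,1$, then $\|f_0\otimes f_0'+f_1\otimes f_1'\|\le2$.

**Rule 2.** If $|f|\le\ell$, $[\,|f|\,]\le\mu^2/2$ and $|f'|\le u'$, then $\|f\otimes f'\|\le2$.

Rule 1 is immediate. For Rule 2, Eq. (B.2) lets us choose $F$ with $|f|\le F\le\ell$ and $[F]=\mu^2/2$. Take $F'=u'$, and note that $T_0-F\otimes u'=\sum_i(p_i-F)\otimes p_i'$ lies in $\mathcal L$.

Let $\mathbb E$ denote the average over real $k$ with probability density $1/(2\cosh\frac{\pi k}2)$. Since $\mathbb E\,e^{iky}=1/\cosh y$, positive numbers $y_1,y_2$ satisfy

$$2y_1y_2=(y_1^2+y_2^2)\ \mathbb E\,(y_1/y_2)^{ik}.\tag{B.4}$$

This averaging device is familiar from Haagerup's work on the Grothendieck inequality [22].

### B.3 Splitting the outcomes

Let $1_S$ indicate the outcomes with $x<\mu/4$, and let $1_L=1-1_S$. Since $[u]=2$,

$$[m1_S]\le\mu/2,\qquad[\ell1_S]\le\mu^2/8,\qquad[m1_L]\ge\mu/2 .$$

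The distribution $\nu=m1_L/[m1_L]$ therefore satisfies

$$\nu\le\frac{2m}{\mu}1_L,\qquad\nu\le\frac u\mu,\qquad\nu\le\frac{8\ell}{\mu^2}.$$

For any $f$, the function $\Pi f=f-[f]\nu$ has zero sum and is thus balanced. Set $q_S=\Pi(q1_S)$ and $q_L=q-q_S$. Then

$$|q_S|\le m,\qquad|q_L|\le2m1_L\le8\ell/\mu,\qquad[q_L]=\mu .$$

We bound the three terms of

$$q\otimes q'=q_S\otimes q_S'+q\otimes q_L'+q_L\otimes q_S' .\tag{B.5}$$

### B.4 The first term

Put $\theta_k=1_S\,(q/m)\,x^{ik}$ and $\theta_k'=1_S'\,(q'/m')\,x'^{-ik}$, each set to zero where its denominator vanishes. Equation (B.4), applied to $x$ and $x'$, gives

$$q_S\otimes q_S'=\tfrac12\,\mathbb E\big\{\Pi(\ell\theta_k)\otimes\Pi'(u'\theta_k')+\Pi(u\theta_k)\otimes\Pi'(\ell'\theta_k')\big\}.$$

The supports of $\theta_k$ and $\nu$ are disjoint, so

$$|\Pi(\ell\theta_k)|\le\ell,\qquad[\,|\Pi(\ell\theta_k)|\,]\le\mu^2/4,\qquad|\Pi(u\theta_k)|\le2u/\mu .$$

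By Rule 2 each product costs at most $4/\mu$. Hence $\|q_S\otimes q_S'\|\le4/\mu$.

### B.5 The other two terms

We show that $\|f\otimes q_L'\|\le39/\mu$ for every balanced $f$ with $|f|\le m$. This covers the second term of Eq. (B.5) and, with the parties exchanged, the third.

Let $\Delta=p_0-p_1$ and $\sigma=\frac12[f\Delta/u]$, so that $|\sigma|\le r/2$. The functions

$$f_0=(f/u-\sigma)\,p_0,\qquad f_1=(f/u+\sigma)\,p_1$$

both have sum $[f]/2$, so they are balanced. They satisfy $|f_i|\le p_i$ and $f=f_0+f_1+\sigma\Delta$.

Introduce a second distribution $\hat\nu=\ell/[\ell]$, and the corresponding map $\hat\Pi f=f-[f]\hat\nu$. Then

$$f\otimes q_L'=(f_0+f_1)\otimes q_L'+\frac1\mu\,(2\sigma\Delta)\otimes\frac{\mu^2\hat\nu'}2+\sigma\Delta\otimes\hat\Pi'q_L' .\tag{B.6}$$

The first term costs at most $16/\mu$ by Rule 1. The second costs at most $2/\mu$ by Rule 2.

For the third, write $\sigma=r\vartheta/2$ and $q_L'=2u'x'\tau$, where $|\vartheta|\le1$ and $|\tau|\le1_L'$. Put $\vartheta_k=\vartheta\,(4r/\mu)^{ik}$ and $\tau_k=\tau\,x'^{ik}$. Equation (B.4), applied to $rx'$ and $\mu/4$, gives

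$$\sigma\Delta\otimes\hat\Pi'q_L'=\frac2\mu\,\mathbb E\Big\{\vartheta_k\Delta\otimes\hat\Pi'\Big(\frac{\mu^2}{16}u'\tau_k\Big)+\vartheta_kr^2\Delta\otimes\hat\Pi'(\ell'\tau_k)\Big\}.$$

Alice's factors have zero sum, because $\vartheta_k$ and $r$ depend only on her setting. We bound the two products in turn.

- The modulus of $\mu^2u'\tau_k/16$ is at most $\ell'$, and it sums to at most $\mu^2/8\le[\ell']/4$. After applying $\hat\Pi'$, the modulus is at most $5\ell'/4$ and sums to at most $\mu^2/4$. By Rule 2 the first product costs at most $5/2$.
- Write $r^2\Delta=r^2(p_0-\hat\nu)-r^2(p_1-\hat\nu)$. Both pieces have zero sum, and Eq. (B.2) gives $|r^2(p_i-\hat\nu)|\le2p_i$. Also $|\hat\Pi'(\ell'\tau_k)|\le2\ell'\le2p_i'$. By Rule 1 the second product costs at most $8$.

The third term of Eq. (B.6) thus costs at most $21/\mu$, and the three together at most $39/\mu$.

Equation (B.5) now gives $\|q\otimes q'\|\le(4+39+39)/\mu$, which is Eq. (B.3). For $|\varepsilon|\le\mu/164$ the probabilities (B.1) therefore lie in $\mathcal L$, as claimed.

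## References

[1] J. S. Bell, Physics **1** (1964) 195.

[2] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23** (1969) 880.

[3] N. A. Törnqvist, Found. Phys. **11** (1981) 171.

[4] M. Fabbrichesi, R. Floreanini, E. Gabrielli and L. Marzola, *Bell inequality is violated in charmonium decays*, arXiv:2406.17772.

[5] P.-C. Hong, R.-G. Ping and W.-M. Song, arXiv:2512.22837.

[6] E. Gabrielli, arXiv:2509.07585.

[7] BESIII Collaboration, arXiv:2609.05829.

[8] Q.-Y. Zhang, P.-C. Hong and W.-M. Song, arXiv:2609.32419.

[9] S. Wu, C. Qian, Q. Wang and X.-R. Zhou, arXiv:2406.16298.

[10] W. Zhang, Y. Li, X. Zhou and Q. Wang, arXiv:2608.03131.

[11] N. Gisin, Phys. Lett. A **154** (1991) 201; N. Gisin and A. Peres, Phys. Lett. A **162** (1992) 15.

[12] Y.-X. Zhang and J.-L. Chen, arXiv:2512.22030 and arXiv:2606.08189.

[13] R. F. Werner, Phys. Rev. A **40** (1989) 4277; J. Barrett, Phys. Rev. A **65** (2002) 042302.

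[14] F. Hirsch, M. T. Quintino, J. Bowles and N. Brunner, Phys. Rev. Lett. **111** (2013) 160402.

[15] E. Perotti, G. Fäldt, A. Kupsc, S. Leupold and J. J. Song, arXiv:1809.04038.

[16] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **200** (1995) 340.

[17] S. Popescu, Phys. Rev. Lett. **74** (1995) 2619; N. Gisin, Phys. Lett. A **210** (1996) 151.

[18] BESIII Collaboration, arXiv:2601.12293.

[19] BESIII Collaboration, arXiv:2007.03679.

[20] F. Verstraete and M. M. Wolf, Phys. Rev. Lett. **89** (2002) 170401.

[21] S. A. Abel, M. Dittmar and H. K. Dreiner, Phys. Lett. B **280** (1992) 304; J. A. Aguilar-Saavedra, J. A. Casas and J. M. Moreno, arXiv:2603.19389.

[22] U. Haagerup, Adv. Math. **56** (1985) 93.
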